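\documentclass[journal,onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb,amsthm,bm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newcommand{\E}{\mathbb{E}}
\newcommand{\h}{\mathsf{H}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\eps}{\varepsilon}
\newcommand{\I}{\mathbf{I}}
\newcommand{\A}{\mathbf{A}}
\newcommand{\B}{\mathbf{B}}
\newcommand{\F}{\mathbf{F}}
\newcommand{\G}{\mathbf{G}}
\newcommand{\J}{\mathbf{J}}
\newcommand{\M}{\mathbf{M}}
\newcommand{\Q}{\mathbf{Q}}
\newcommand{\R}{\mathbf{R}}
\newcommand{\T}{\mathbf{T}}
\newcommand{\V}{\mathbf{V}}
\newcommand{\W}{\mathbf{W}}
\newcommand{\X}{\mathbf{X}}
\newcommand{\Y}{\mathbf{Y}}
\newcommand{\Ga}{\bm{\Gamma}}
\newcommand{\Gb}{\bar{\bm{\Gamma}}}
\newcommand{\Th}{\bm{\Theta}}
\newcommand{\Si}{\bm{\Sigma}}
\newcommand{\ph}{\bm{\varphi}}
\newcommand{\de}{\bm{\delta}}
\newcommand{\vc}{\mathbf{c}}
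\newcommand{\ve}{\mathbf{e}}
\newcommand{\vf}{\mathbf{f}}
\newcommand{\vu}{\mathbf{u}}
\newcommand{\vw}{\mathbf{w}}
\newcommand{\vx}{\mathbf{x}}
\newcommand{\vy}{\mathbf{y}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cU}{\mathcal{U}}

\begin{document}
\title{Spectral Efficiency of Optimal Two-Layer Decoding in Massive MIMO with Spatially Correlated Channels}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
In two-layer decoding, each base station (BS) combines its own antenna signals, and a central station adds the results using only channel statistics. For correlated Rayleigh fading, the spectral efficiency (SE) is known in closed form when the first layer is linear in the pilot observations. Such a first layer can be arbitrarily far from optimal. This paper determines the SE when both layers are optimized. We give a deterministic expression, built from one fixed-point equation per BS, and bound its error for finite arrays, arbitrary correlation matrices, and pilot contamination. A first bound has explicit constants that do not depend on the numbers of cells, users, or antennas. A second bound is uniform in the transmit powers and the noise level, and is quadratic in a channel hardening parameter. For well-conditioned channels and $M$ antennas per BS, the error is $O(M^{-2})$, even if the number of users grows in proportion to $M$. This order is optimal. It follows that two-layer decoding loses at most $\log_2\frac{1}{1-\alpha}$ bits, plus a vanishing term, against fully centralized decoding, where $\alpha$ is the spatial load of a BS. The leading term cannot be reduced.
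\end{abstract}

\begin{IEEEkeywords}
Massive MIMO, large-scale fading decoding, spatial correlation, deterministic equivalents, finite-size bounds.
\end{IEEEkeywords}

\section{Introduction}
\IEEEPARstart{A}{Massive} multiple-input--multiple-output (MIMO) BS separates its users by means of channel estimates obtained from uplink pilots. Pilots are reused across cells, so the estimates are contaminated and part of the interference grows with the array as fast as the desired signal \cite{marzetta}. Large-scale fading decoding (LSFD) \cite{ashikhmin,adhikary} counters this effect in two layers. The first is local and uses instantaneous estimates. The second is central and uses statistics only.

Van Chien, Moll\'en, and Bj\"ornson \cite{source} extended LSFD to correlated Rayleigh fading. Their Theorem~1 gives the best second layer for a given first layer, in terms of expectations that must generally be simulated. Their Theorem~2 evaluates these expectations for maximum-ratio combining (MRC).

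Three lines of work bear on the question of going beyond MRC. The first identifies the best first layer: it is a weighted local minimum mean-squared error (MMSE) combiner \cite{miretti}; see also \cite{cellfree,fu}. Its SE is again given by expectations. The second obtains exact closed forms for \emph{bilinear} combiners, which are linear in the pilot observations \cite{neumann,wang}. The third approximates MMSE-type receivers in large-system limits \cite{hoydis,li,nayebi}. Convergence rates are known for related resolvent quantities, including $O(M^{-2})$ for normalized traces in the Kronecker model \cite{hachem} and bounds for more general Gaussian matrices \cite{bbvh,zhuang}. These bounds are additive and deteriorate as the noise vanishes, whereas the SE depends on the \emph{relative} accuracy of a mean-squared error (MSE) that may be very small.

A toy example shows what is at stake. Let $K<M$ users reach $L$ BSs through perfectly known uncorrelated channels, with signal-to-noise ratio (SNR) $\rho$ per antenna. With MRC and LSFD, the signal-to-interference-and-noise ratio (SINR) is $LM\rho/(K\rho+1)$, which saturates as $\rho\to\infty$. With local zero-forcing it is $L(M-K)\rho$, and a centralized receiver attains about $LM\rho$ when $L$ is large. The first layer thus matters by an unbounded factor, while decentralization costs only the factor $1-K/M$. These formulas rest on the Wishart distribution, which is lost when the users have different correlation matrices. We prove their counterpart in that setting.

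\subsection{Main Contributions}
To the best of our knowledge, the following are the first two-sided finite-size guarantees for a deterministic expression of the optimal two-layer SE under general correlation and pilot contamination.
\begin{itemize}
\item The optimum is enclosed between two explicit bounds (Theorem~\ref{thm:explicit}). The lower one is an achievable SE that, unlike the closed forms of \cite{source,neumann,wang}, is not limited by bilinear processing.
\item The error is bounded uniformly in the SNR, with the optimal quadratic order (Theorem~\ref{thm:second} and Corollary~\ref{cor:rate}).
\item The loss against centralized decoding is bounded, with a sharp leading term (Corollary~\ref{cor:gap}).
\end{itemize}

The optimal decoder in Lemma~\ref{lem:opt} is due to \cite{miretti} in an equivalent form. The fixed-point equation is an instance of the matrix Dyson equation \cite{helton}. Our proofs represent a Gaussian matrix by creation and annihilation operators. Bandeira et al.\ \cite{fock} used this classical representation to bound matrix norms, and our Lemma~\ref{lem:cross} is a complex version of their partial-transpose estimate. We add a relative error analysis of the inverse, an exact identity that yields the second order, and a moment bound that removes the SNR.

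Section~\ref{sec:model} describes the system, and Section~\ref{sec:main} states the main results. Section~\ref{sec:compare} compares the optimum with other receivers, Section~\ref{sec:tight} examines tightness, and Section~\ref{sec:conc} concludes.

\textbf{Notation}: For matrices, $\|\cdot\|$ is the spectral norm, $\|\cdot\|_F$ the Frobenius norm, and $\preceq$ the semidefinite order. A scalar in a matrix inequality stands for that multiple of the identity. The stable rank of $\A\ne\mathbf 0$ is $\|\A\|_F^2/\|\A\|^2$. The $i$th unit vector is $\ve_i$.

\section{System Model}\label{sec:model}
We use the model of \cite{source}, with $L$ cells, $M$ antennas per BS, and $K$ single-antenna users per cell. User $k$ in cell $j$ has the index $i=(j,k)$, and $N=LK$. The channels $\mathbf h_i^l\sim\mathcal{CN}(\mathbf 0,\R_i^l)$ to the BSs $l=1,\dots,L$ are independent, and the matrices $\R_i^l\succeq 0$ are arbitrary.

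\subsection{Channel Estimation}
Of the $\tau_c$ symbols in a coherence block, $\tau_p=K$ carry orthogonal pilots. We put $\vartheta=1-\tau_p/\tau_c$. User $i=(j,k)$ sends pilot $k$ with power $\hat p_i$, and the noise variance is $\sigma^2>0$. Let
\[
\bm\Psi_{l,k}=\sigma^2\I+\sum_{j}\tau_p\hat p_{j,k}\R_{j,k}^l .
\]
After whitening, the pilot observations are independent vectors $\vw_{l,k}\sim\mathcal{CN}(\mathbf 0,\I_M)$. The MMSE estimate of $\mathbf h_i^l$ is $\sqrt{\tau_p\hat p_i}\,\R_i^l\bm\Psi_{l,k}^{-1/2}\vw_{l,k}$. Its error is independent of the observations and has covariance $\mathbf C_i^l=\R_i^l-\tau_p\hat p_i\R_i^l\bm\Psi_{l,k}^{-1}\R_i^l$.

\subsection{Uplink Data Transmission}
User $i$ transmits data with power $p_i$. Define
\begin{equation}
\mathbf Z_l=\sigma^2\I+\sum_ip_i\mathbf C_i^l,\qquad
\A_i^l=\sqrt{\tau_p\hat p_ip_i}\;\mathbf Z_l^{-1/2}\R_i^l\bm\Psi_{l,k}^{-1/2},
\end{equation}
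and let $\X_l$ be the $M\times N$ matrix with columns $\A_{j,k}^l\vw_{l,k}$. Columns that share a pilot are dependent.

To decode user $i$, BS $l$ applies a combining vector $\mathbf v_l$, which may be any function of its pilot observations. The central station adds the outputs with deterministic weights $a_l^*$. With $\vu_l=a_l\mathbf Z_l^{1/2}\mathbf v_l$ and $\mathbf q=\sum_l\X_l^\h\vu_l$, the use-and-then-forget SE of \cite[Lemma~3]{source} is $\vartheta\log_2(1+\mathrm{SINR}_i)$, where
\begin{equation}\label{eq:sinr}
\mathrm{SINR}_i=\frac{|\E q_i|^2}{\E\|\mathbf q\|^2-|\E q_i|^2+\sum_l\E\|\vu_l\|^2}.
\end{equation}
We write $R_i^\star$ for the maximum of this SE over \emph{both} layers.

All users attain their maxima simultaneously if each BS forwards one output per user, as in \cite{cellfree,miretti}. If a BS forwards only one output per pilot, as in \cite{source}, then $R_i^\star$ is an upper bound for every user and is attained by any one chosen user on each pilot.

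\section{Uplink Performance Analysis}\label{sec:main}
For an $N\times N$ matrix $\Ga\succeq0$, let
\begin{equation}\label{eq:gamma}
\gamma_i(\Ga)=\frac1{[(\I+\Ga)^{-1}]_{ii}}-1=\min_{\vc:\,c_i=1}\big(\|\vc\|^2-1+\vc^\h\Ga\vc\big),
\qquad R_i(\Ga)=\vartheta\log_2(1+\gamma_i(\Ga)).
\end{equation}
The function $\gamma_i$ is increasing and concave, and $\gamma_i(t\Ga)\ge t\gamma_i(\Ga)$ for $0\le t\le1$.

\subsection{The Optimal Two-Layer Decoder}
\begin{lemma}[cf.\ \cite{miretti}]\label{lem:opt}
Let $\bm\Phi_l=(\I+\X_l^\h\X_l)^{-1}$ and $\Ga_l=(\E\bm\Phi_l)^{-1}-\I$. Then $R_i^\star=R_i(\sum_l\Ga_l)$. The maximum is attained by $\vu_l=\X_l\bm\Phi_l(\I+\Ga_l)\vc$, where $\vc=(\I+\sum_l\Ga_l)^{-1}\ve_i$.
\end{lemma}
\begin{proof}
By \eqref{eq:sinr}, $1/(1+\mathrm{SINR}_i)$ is the minimum, over a common scaling of the $\vu_l$, of the MSE $\E\|\mathbf r\|^2+\sum_l\E\|\vu_l\|^2$, where $\mathbf r=\ve_i-\mathbf q$. The vector $\ph_l=\bm\Phi_l(\I+\Ga_l)\vc$ has mean $\vc$. For the stated combiners, $\X_l^\h\vu_l=(\I+\Ga_l)\vc-\ph_l$, so $\mathbf r=\vc+\sum_l(\ph_l-\vc)$. Independence across BSs gives
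\[
\vu_l=\X_l\,\E\{\mathbf r\mid\vw_{l,1},\dots,\vw_{l,K}\}.
\]
This is the optimality condition for the convex quadratic MSE. The minimum equals $\E\{(\mathbf r+\mathbf q)^\h\mathbf r\}=\ve_i^\h\vc$.
\end{proof}
Rotating the phase of a single $\vw_{l,k}$ shows that $\Ga_l$ is block diagonal, with one $L\times L$ block per pilot. It remains to evaluate $\Ga_l$.

\subsection{A Deterministic Expression and Its Accuracy}
We drop the index $l$ from quantities that concern a single BS. Define the positive linear maps $\cS(\T)=\E\{\X_l^\h\T\X_l\}$ and $\cS^*(\Th)=\E\{\X_l\Th\X_l^\h\}$. The matrix $\cS(\T)$ is block diagonal, and
\[
[\cS(\T)]_{(j,k),(j',k)}=\tr(\A_{j,k}^\h\T\A_{j',k}),\qquad
\cS^*(\Th)=\sum_{k,j,j'}\Theta_{(j,k),(j',k)}\A_{j,k}\A_{j',k}^\h .
\]

\begin{lemma}\label{lem:fp}
The equations
\begin{equation}\label{eq:fp}
\T=(\I+\cS^*(\Th))^{-1},\qquad\Th=(\I+\cS(\T))^{-1}
\end{equation}
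have a unique positive definite solution. Iterating them from $\Th=\I$ converges to it.
\end{lemma}
\begin{proof}
The composite map on $\Th$ is increasing, so the iterates decrease. They stay above $(\I+\cS(\I))^{-1}$ and hence converge. Given two solutions, let $s$ be minimal with $\Th_1\preceq s\Th_2$. If $s>1$, then $\T_1\succeq\T_2/s$ and $\Th_1^{-1}\succeq\I+\cS(\T_2)/s\succ\Th_2^{-1}/s$, which contradicts minimality. Thus $\Th_1\preceq\Th_2$, and equality follows by symmetry.
\end{proof}

Our expression for the optimal SE is
\begin{equation}
\bar R_i=R_i\Big(\sum_l\Gb_l\Big),\qquad\Gb_l=\cS_l(\T_l).
\end{equation}
To state its accuracy, let $\Th_k$ be the block of $\Th$ for pilot $k$, put $\B_{j,k}=\T^{1/2}\sum_{j'}\A_{j',k}[\Th_k^{1/2}]_{j'j}$, and define
\begin{equation}\label{eq:par}
\alpha=\|\I-\T\|,\quad g=1-\alpha,\quad\nu=\tr(\I-\T),\quad
\eps=\max_k\max\Big\{\Big\|\sum_j\B_{j,k}\B_{j,k}^\h\Big\|,\Big\|\sum_j\B_{j,k}^\h\B_{j,k}\Big\|\Big\}.
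\end{equation}
The \emph{load} $\alpha<1$ is the largest fraction of a spatial direction that is spent on interference suppression, and $\nu$ is the total number of dimensions spent. The parameter $\eps$ is small when the channels harden. In uncorrelated fading, $\alpha\le K/M$, $\nu\le K$, and $\eps\le1/M$. If $\eps=0$, then $\Ga=\Gb=\mathbf 0$, so we assume $\eps>0$.

Our first result has explicit constants.

\begin{theorem}\label{thm:explicit}
For arbitrary $L,K,M$, correlation matrices, and powers, every BS satisfies
\begin{equation}\label{eq:up}
(1-\eta^+)\Ga\preceq\Gb,\qquad\eta^+=\frac{2\alpha\eps}{g^2}.
\end{equation}
If $\eps\le g/5$, it also satisfies
\begin{equation}\label{eq:low}
\Gb\preceq(1+\eta^-)\Ga,\qquad\eta^-=\frac{17\alpha\eps}{g^2}+5\alpha(1+\|\Gb\|)\,e^{-g^2/(10\eps)}.
\end{equation}
Hence, with $\eta^\pm$ maximized over the BSs,
\begin{equation}
\bar R_i-\vartheta\log_2(1+\eta^-)\le R_i^\star\le\bar R_i-\vartheta\log_2(1-\eta^+).
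\end{equation}
The left inequality holds if $\eps\le g/5$ at all BSs, and the right one holds if $\eta^+<1$.
\end{theorem}
\begin{proof}
See Appendix~\ref{app:explicit} for \eqref{eq:up} and \eqref{eq:low}. The last claim follows from \eqref{eq:gamma} and Lemma~\ref{lem:opt}.
\end{proof}

The bounds are relative to $\Gb$, so the errors do not accumulate over the BSs. However, \eqref{eq:low} still contains the SNR through $\|\Gb\|$, and at a fixed load both bounds are linear in $\eps$. Our second result removes both defects.

\begin{theorem}\label{thm:second}
For each $g_0\in(0,1/2]$ there are constants $C_0,C_1$, depending only on $g_0$, and $C_2$, depending only on $g_0$ and $L$, with the following property. If a BS satisfies
\begin{equation}\label{eq:hyp}
g\ge g_0\qquad\text{and}\qquad1/\eps\ge C_0\big(\sqrt\nu+\ln(2MN)\big),
\end{equation}
then
\begin{equation}\label{eq:second}
\pm(\Ga-\Gb)\preceq C_1\eps\,\Gb\qquad\text{and}\qquad\pm(\Ga-\Gb)\preceq C_2\eps^2(\I+\Gb).
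\end{equation}
If all BSs satisfy \eqref{eq:hyp} and $\eps$ denotes the largest of their parameters, then
\begin{equation}\label{eq:secondSE}
|R_i^\star-\bar R_i|\le\min\{C_1\eps,\;C_2\eps^2\}\qquad\text{for every user }i.
\end{equation}
\end{theorem}
\begin{proof}
See Appendices~\ref{app:moment} and~\ref{app:second}.
\end{proof}

\subsection{Size of the Parameters}
The parameters can be bounded without solving \eqref{eq:fp}. Let $d\le L$ be the largest dimension of the spaces $\operatorname{span}\{\A_{1,k},\dots,\A_{L,k}\}$. Let $r$ be the smallest stable rank of a nonzero matrix in any of them.

\begin{lemma}\label{lem:par}
It holds that $\nu\le\min\{M,Kd\}$, $\alpha\le Kd/r$, and $\eps\le d/(gr)$. Moreover, $\alpha/g\le\|\cS^*(\I)\|$ and $\eps\le\max_k\sum_j\|\A_{j,k}\|^2$.
\end{lemma}
\begin{proof}
By \eqref{eq:fp}, $\sum_j\|\B_{j,k}\|_F^2=\tr(\I-\Th_k)\le d$, and the sum of these numbers over $k$ is $\nu$. The matrix $\tilde\B_i=\T^{-1/2}\B_i$ lies in one of the spans, so
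\[
\|\B_i\|^2\le\|\tilde\B_i\|^2\le\|\tilde\B_i\|_F^2/r\le\|\B_i\|_F^2/(gr).
\]
This bounds $\eps$, and it gives $\alpha/g=\|\cS^*(\Th)\|=\|\sum_i\tilde\B_i\tilde\B_i^\h\|\le\nu/(gr)$. The last two bounds follow from $\T\preceq\I$ and $\Th\preceq\I$.
\end{proof}

For example, let $K=5$, $d=1$, $r\ge200$, and $1+\|\Gb\|\le10^5$. Theorem~\ref{thm:explicit} then places $R_i^\star$ within $0.004$\,b/s/Hz of $\bar R_i$, for any number of cells. The last part of Lemma~\ref{lem:par} covers any fixed ratio $K/M$ when $L$ is fixed and $\|\A_i\|^2=O(1/M)$. The first part gives the following statement for all SNRs.

\begin{corollary}\label{cor:rate}
Suppose that all $\R_i^l$ have condition numbers at most $\kappa$. Suppose also that, for all $l,k$, every nonzero linear combination of $\R_{1,k}^l,\dots,\R_{L,k}^l$ has stable rank at least $\varrho M$. There are $M_0$ and $C$, depending only on $L,\kappa,\varrho$, such that
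\[
|R_i^\star-\bar R_i|\le C/M^2
\]
for all $M\ge M_0$, all $K\le\varrho M/(2L\kappa^2)$, all pilot and data powers, and all $\sigma^2>0$.
\end{corollary}
\begin{proof}
Positive definite matrices with condition number at most $\kappa$ form a set that is closed under positive combinations and inversion. We have $(\mathbf C_i^l)^{-1}=(\R_i^l)^{-1}+\tau_p\hat p_i(\bm\Psi_{l,k}-\tau_p\hat p_i\R_i^l)^{-1}$, so this set contains $\bm\Psi_{l,k}$, $\mathbf C_i^l$, and $\mathbf Z_l$. Hence $r\ge\varrho M/\kappa^2$. Lemma~\ref{lem:par} gives $g\ge1/2$ and $\eps\le2L\kappa^2/(\varrho M)$, so \eqref{eq:hyp} holds for large $M$.
\end{proof}

The stable-rank assumption holds in uncorrelated fading. It also follows from bounded norms and asymptotic linear independence, the assumptions used in \cite{unlimited}.

\section{Comparison with Other Receivers}\label{sec:compare}
\subsection{Centralized Decoding}
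A receiver that has all antenna signals and all channel estimates achieves, with MMSE combining, the SE $R_i^{\mathrm c}=\E R_i(\sum_l\X_l^\h\X_l)$ \cite{cellfree}.

\begin{corollary}\label{cor:gap}
Suppose that all BSs satisfy $\alpha_l\le\alpha<1$ and $\Gb_l\preceq(1+\eta)\Ga_l$ with $\eta\ge0$. Then
\begin{equation}\label{eq:gap}
R_i^{\mathrm c}-R_i^\star\le\vartheta\log_2\frac{1+\eta}{1-\alpha}.
\end{equation}
One may take $\eta=\eta^-$ under the condition of \eqref{eq:low}, and $\eta=2C_1\eps$ under \eqref{eq:hyp}.
\end{corollary}
\begin{proof}
Jensen's inequality gives $R_i^{\mathrm c}\le R_i(\sum_l\cS_l(\I))$. Since $\T_l\succeq1-\alpha$, we have $\Ga_l\succeq\frac{1-\alpha}{1+\eta}\cS_l(\I)$. Now use \eqref{eq:gamma}. The constant $C_0$ is chosen so that $C_1\eps\le1/2$, which justifies the second value of $\eta$.
\end{proof}

\subsection{Bilinear Combining}
The closed forms in \cite{source,neumann,wang} concern, in the present model, combiners $\vu_l=\sum_k\mathbf U_{l,k}\vw_{l,k}$ with deterministic $\mathbf U_{l,k}$. For these, the denominator of \eqref{eq:sinr} is at least $\sum_{l,k}\tr(\mathbf U_{l,k}^\h(\I+\cS_l^*(\I))\mathbf U_{l,k})$. The Cauchy--Schwarz inequality and $\cS_l^*(\I)=\sum_i\A_i^l(\A_i^l)^\h$ give
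\[
\sum_i\mathrm{SINR}_i\le\sum_l\tr\big((\I+\cS_l^*(\I))^{-1}\cS_l^*(\I)\big)<LM
\]
at every SNR. Our achievable SE has no such ceiling, since by Corollary~\ref{cor:gap} it stays within a constant of the centralized SE.

\section{Tightness of the Bounds}\label{sec:tight}
Let only the users of one cell be active, with equal powers and $\R_i^l=\beta\I$ at all BSs. After the zero columns are deleted, $\X_l=\sqrt\rho\,\W_l$, where $\W_l$ is an $M\times K$ standard complex Gaussian matrix. Any $\rho>0$ can be obtained by varying $\sigma^2$. Here $\T=t\I$ and $\Th=\theta\I$, with
\[
t=\frac1{1+K\rho\theta},\qquad\theta=\frac1{1+M\rho t},\qquad\eps=\frac{1-\theta}M,\qquad\alpha=K\eps .
\]

\subsection{The Order $\eps^2$ Is Optimal}
Take $K=L=1$ and $\rho=s/M$ with $s$ fixed, and put $b=s/(1+s)$. The variable $\chi=\|\W_1\|^2/M$ has mean one. Its central moments of orders two to four are $1/M$, $2/M^2$, and $3/M^2+O(M^{-3})$, and those of orders five and six are $O(M^{-3})$. Expanding $\E(1+s\chi)^{-1}$ gives
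\[
\frac{1+\Gamma}{1+s}=1-\frac{b^2}M+\frac{2b^3(1-b)}{M^2}+O(M^{-3}).
\]
On the other hand, $z=(1+\bar\Gamma)/(1+s)$ solves $z=1-b^2/(zM+b)$, so
\[
z=1-\frac{b^2}M+\frac{b^3(1-b)}{M^2}+O(M^{-3}).
\]
Since $\eps\sim b/M$, we obtain $R^\star-\bar R\sim\vartheta\,b(1-b)\eps^2/\ln2$. The exponents in \eqref{eq:secondSE} and Corollary~\ref{cor:rate} therefore cannot be improved. Also, $(\Gamma-\bar\Gamma)/\bar\Gamma\sim\alpha\eps/(1+s)$, so the constant $2$ in \eqref{eq:up} cannot be replaced by a number below $1$.

\subsection{The Loss $\log_2\frac1{1-\alpha}$ Is Attained}
Take $K<M$ and let $\rho\to\infty$, so that $\alpha\to K/M$. From $\E(\W_l^\h\W_l)^{-1}=\I/(M-K)$ we get $\Ga_l/\rho\to(M-K)\I$. The centralized SINR is at least the zero-forcing SINR, which is $\rho$ times a Gamma variable of shape $LM-K+1$. The mean logarithm of that variable is at least $\ln(LM-K)$. Hence
\[
\liminf_{\rho\to\infty}\,(R_i^{\mathrm c}-R_i^\star)\ge\vartheta\log_2\frac{LM-K}{L(M-K)}.
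\]
As $L\to\infty$, this tends to $\vartheta\log_2\frac1{1-K/M}$, the leading term of \eqref{eq:gap}.

\subsection{A Condition on the Load Is Necessary}
Take $K=M$ and $L=1$. Then $t=\theta$, so $\Gb\preceq\sqrt{M\rho}$. The squared distance of one column of $\W_1$ from the span of the others is a unit exponential variable. This gives $\E[\bm\Phi_1]_{ii}\le\ln(1+\rho)/\rho$. Thus $R_i^\star-\bar R_i\to\infty$ as $\rho\to\infty$, although $\eps\le1/M$. No bound on $|R_i^\star-\bar R_i|$ in terms of $\eps$ alone can hold.

\section{Conclusion}\label{sec:conc}
We have determined the SE of the jointly optimal two-layer decoder in correlated Rayleigh fading, up to an error of optimal order that is uniform in the SNR. The same analysis gives the sharp leading term of the loss against centralized decoding.

Some limitations remain. The constants in Theorem~\ref{thm:explicit} are conservative and may be uninformative for small or strongly correlated arrays, while those in Theorem~\ref{thm:second} are not explicit. We do not know whether the dependence of $C_2$ on $L$, or the term $\sqrt\nu+\ln(2MN)$ in \eqref{eq:hyp}, can be removed. All results concern the use-and-then-forget SE at given powers, and they do not solve the power control problem of \cite{source}.

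\appendices
\section{Normalization and a Useful Lemma}\label{app:tools}
Fix a BS. Write $\vw_k=\vw_{l,k}$, and let $w_s$, with $s=(k,m)$, be the $m$th entry of $\vw_k$. We write $s\in k$ for the indices of pilot $k$. The normalized matrix
\[
\X=\T^{1/2}\X_l\Th^{1/2}=\sum_sw_s\V_s
\]
has columns $\B_{j,k}\vw_k$. The matrix $\V_{(k,m)}$ has columns $\B_{j,k}\ve_m$ on pilot $k$ and zeros elsewhere. Let $\mathbf S_k=\sum_j\B_{j,k}\B_{j,k}^\h=\sum_{s\in k}\V_s\V_s^\h$. By \eqref{eq:fp} and \eqref{eq:par},
\begin{equation}\label{eq:norm}
\sum_s\V_s^\h\V_s=\I-\Th,\qquad\sum_k\mathbf S_k=\I-\T\preceq\alpha,\qquad\mathbf S_k\preceq\eps.
\end{equation}
Put $\J=\Th+\X^\h\T^{-1}\X$, $\F=\J^{-1}$, and $\Ga'=\Th^{1/2}\Ga\Th^{1/2}$. Then $(\E\F)^{-1}=\Th+\Ga'$, while $\Th^{1/2}\Gb\Th^{1/2}=\I-\Th$. Our task is to compare $\Ga'$ with $\I-\Th$.

For random vectors we use $\langle\vf,\vf'\rangle=\E\vf^\h\vf'$, its norm $\|\cdot\|_2$, and the adjoint $\dagger$. Let $a_s=\partial/\partial w_s$ and $b_s=\partial/\partial\bar w_s$. Gaussian integration by parts gives $w_s=a_s^\dagger+b_s$ and $[a_s,a_t^\dagger]=[b_s,b_t^\dagger]=\delta_{st}$. The operators $a_s,a_s^\dagger$ commute with $b_t,b_t^\dagger$.

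The complex Hermite polynomials of bidegrees $(n,n')$ decompose $L^2$ orthogonally. On bidegree $(n,n')$, we have $\sum_sa_s^\dagger a_s=n$ and $\sum_sb_s^\dagger b_s=n'$. Let $\cH_n$ be the $\mathbb C^N$-valued space of bidegree $(n,n)$, and $\cH_n'$ the $\mathbb C^M$-valued space of bidegree $(n+1,n)$. Multiplication by $\X$ equals $\cC+\cD$, where
\[
\cC=\sum_s\V_sa_s^\dagger:\cH_n\to\cH_n',\qquad\cD=\sum_s\V_sb_s:\cH_{n+1}\to\cH_n',\qquad\cD\cH_0=0.
\]

\begin{lemma}\label{lem:cross}
It holds that $\cC^\dagger\cC=\I-\Th+\cK_a$ and $\cD\cD^\dagger=\I-\T+\cK_b$, where
\begin{equation}\label{eq:K}
\langle\vf,\cK_a\vf\rangle=\sum_{s,t}\langle\V_sa_t\vf,\V_ta_s\vf\rangle,\qquad
\langle\vf,\cK_b\vf\rangle=\sum_k\sum_{s,t\in k}\langle\V_s^\h b_t\vf,\V_t^\h b_s\vf\rangle .
\end{equation}
Moreover, $\|\cK_a\|\le n\eps$ on $\cH_n$, and $\|\cK_b\|\le n\eps$ on $\cH_n'$.
\end{lemma}
\begin{proof}
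The identities follow from the commutation relations, \eqref{eq:norm}, and the fact that $\V_s\V_t^\h=\mathbf 0$ for different pilots. By the Cauchy--Schwarz inequality,
\[
|\langle\vf,\cK_b\vf\rangle|\le\sum_k\sum_{s,t\in k}\|\V_s^\h b_t\vf\|_2^2\le\eps\sum_t\|b_t\vf\|_2^2=n\eps\|\vf\|_2^2 .
\]
For $\cK_a$, let $\vx_{i,k}\in\mathbb C^M$ have the entries $\overline{a_{(k,m)}f_i}$. With $i=(j,k)$ and $i'=(j',k')$, the first sum in \eqref{eq:K} equals $\sum_{i,i'}\langle\B_i\vx_{i',k},\B_{i'}\vx_{i,k'}\rangle$. Its modulus is at most
\[
\sum_{i',k}\sum_j\|\B_{j,k}\vx_{i',k}\|_2^2\le\eps\sum_s\|a_s\vf\|_2^2=n\eps\|\vf\|_2^2.\qedhere
\]
\end{proof}

\section{Proof of Theorem~\ref{thm:explicit}}\label{app:explicit}
Among random vectors with mean $\vc$, the form $\langle\ph,\J\ph\rangle$ is minimized by $\ph=\F(\Th+\Ga')\vc$. The minimum is $\vc^\h(\Th+\Ga')\vc$. This minimizer is bounded and invariant under a common phase rotation of all $w_s$. Hence $\ph=\sum_n\ph_n$ with $\ph_n\in\cH_n$, and
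\begin{equation}\label{eq:var}
\vc^\h\Ga'\vc=\min_{\ph_0=\vc}\ \sum_{n\ge1}\langle\ph_n,\Th\ph_n\rangle+\sum_{n\ge0}\|\T^{-1/2}(\cC\ph_n+\cD\ph_{n+1})\|_2^2 .
\end{equation}
In particular, the constant choice $\ph=\vc$ gives $\Ga'\preceq(\I-\Th)/g$.

We truncate \eqref{eq:var} and eliminate the $\ph_n$ from the top, using
\[
\min_{\vy}\ \|\T^{-1/2}(\vx+\cD\vy)\|_2^2+\langle\vy,\cP\vy\rangle=\langle\vx,(\T+\cD\cP^{-1}\cD^\dagger)^{-1}\vx\rangle\qquad(\cP\succ0).
\]
This yields the recursion
\begin{equation}\label{eq:rec}
\cU_n=\T+\cD\cP_{n+1}^{-1}\cD^\dagger\ \text{ on }\cH_n',\qquad\cP_n=\Th+\cC^\dagger\cU_n^{-1}\cC\ \text{ on }\cH_n .
\end{equation}
The truncated minimum is $\langle\cC\vc,\cU_0^{-1}\cC\vc\rangle$, and $\|\cC\vc\|_2^2=\vc^\h(\I-\Th)\vc$. It therefore suffices to compare $\cU_0$ with the identity.

\emph{Upper bound.} Imposing $\ph_n=\mathbf 0$ for $n>m$ can only increase the minimum. It corresponds to starting \eqref{eq:rec} from $\cU_m=\T$. Let $y_n\ge0$ be minimal with $\cU_n\succeq1-y_n$. Then $y_n\le\alpha$, since $\cU_n\succeq\T$. By Lemma~\ref{lem:cross}, $\cP_n\preceq(1+n\eps)/(1-y_n)$. With $t=(1-y_n)/(1+n\eps)\ge1-y_n-n\eps$, we get
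\[
\cU_{n-1}\succeq\T+t(\I-\T)-(n-1)\eps\succeq1-\alpha(1-t)-(n-1)\eps .
\]
Thus $y_{n-1}\le\alpha y_n+(\alpha n+n-1)\eps$, and
\[
y_0\le\alpha^{m+1}+\eps\sum_{n\ge1}\alpha^{n-1}(\alpha n+n-1)=\alpha^{m+1}+2\alpha\eps/g^2 .
\]
Letting $m\to\infty$ proves \eqref{eq:up}.

\emph{Lower bound.} Let $m=\lfloor g/(5\eps)\rfloor\ge1$ and $0<\lambda\le1$, and start \eqref{eq:rec} from $\cP_{m+1}=\lambda\I$. Inserting the minimizer in \eqref{eq:var} and discarding nonnegative terms gives
\[
\vc^\h\Ga'\vc+\lambda\|\ph_{m+1}\|_2^2\ge\langle\cC\vc,\cU_0^{-1}\cC\vc\rangle .
\]
If $\lambda\I\preceq\Th$, the added term is not needed, because \eqref{eq:var} already contains $\langle\ph_{m+1},\Th\ph_{m+1}\rangle$.

Now let $y_n\ge0$ be minimal with $\cU_n\preceq1+y_n$. Then $y_m\le6/(5\lambda)$. For $1\le n\le m$, Lemma~\ref{lem:cross} gives $\cP_n\succeq(1-n\eps)/(1+y_n)$, and hence
\[
y_{n-1}\le q_ny_n+q_n-\alpha,\qquad q_n=\frac{\alpha+(n-1)\eps}{1-n\eps}.
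\]
Here $q_n-\alpha\le\frac54(2n-1)\eps\le g/2$, so $q_n\le q:=1-g/2$. Also, $q_1\le\frac54\alpha$ and $q_1-\alpha\le\frac54\alpha\eps$. Using $\sum_{n\ge2}(2n-1)q^{n-2}=(8+2g)/g^2$, we obtain
\[
y_0\le\frac54\alpha\eps+\frac54\alpha\Big(\frac54\cdot\frac{10\eps}{g^2}+\frac{6q^{m-1}}{5\lambda}\Big)
\le\eta(\lambda):=\frac{17\alpha\eps}{g^2}+\frac{5\alpha}\lambda e^{-g^2/(10\eps)}.
\]
Therefore
\begin{equation}\label{eq:lambda}
\vc^\h\Ga'\vc+\lambda\|\ph-\vc\|_2^2\ge\frac{\vc^\h(\I-\Th)\vc}{1+\eta(\lambda)} .
\end{equation}
For $\lambda=\lambda_{\min}(\Th)=1/(1+\|\Gb\|)$, the second term on the left can be omitted. This proves \eqref{eq:low}.\hfill$\blacksquare$

\section{A Moment Bound That Is Uniform in the SNR}\label{app:moment}
In this appendix, $c$, $C$, and the constants implied by $\lesssim$ depend only on $g_0$. Taking $C_0$ large makes $\eps$ as small as we need.

\begin{lemma}\label{lem:moment}
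If \eqref{eq:hyp} holds with $C_0$ sufficiently large, then $\E\|\F\|^{10}\lesssim1$.
\end{lemma}
\begin{proof}
\emph{Step 1: $\|\F\|$ is rarely large.} Let $m=\lfloor g/(4\eps)\rfloor$, and let $\J_m$ be the compression of $\J$ to $\cH_0\oplus\dots\oplus\cH_m$. For a unit vector $\vf$ in this space, Lemma~\ref{lem:cross} gives
\[
1-\tfrac g4\le\|\Th^{1/2}\vf\|_2^2+\|\cC\vf\|_2^2\le\tfrac54,\qquad\|\cD\vf\|_2^2\le1-\tfrac{3g}4 .
\]
The triangle inequality and $g\preceq\T\preceq1$ then give $g^2/16\preceq\J_m\preceq6/g$. Multiplication by $\J$ raises the level by at most one, so $\J^n\ve_i=\J_m^n\ve_i$ for $n\le m$. Hence
\[
\E\tr(\I-g\J/6)^{2m}\le N(1-g^3/96)^{2m}.
\]
If $\|\F\|\ge32/g^2$, this trace is at least $(1-g^3/192)^{2m}$. By Markov's inequality,
\begin{equation}\label{eq:rare}
\Pr\{\|\F\|\ge32/g^2\}\le Ne^{-c/\eps}.
\end{equation}

\emph{Step 2: reduction to independent columns.} Let $\mathbf H$ have the columns $\sqrt{p_i}\,\mathbf Z_l^{-1/2}\mathbf h_i^l$. They are independent, with covariances $\tilde\R_i=\A_i\A_i^\h+\tilde{\mathbf C}_i$, where $\sum_i\tilde{\mathbf C}_i\preceq\I$. The error $\bm\Delta=\mathbf H-\X_l$ is independent of $\X_l$, and $\E\|\bm\Delta\|_F^2\le M$. Put
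\[
\tau=M+1/\eps,\qquad\mathbf D=\tau\I+\E\{\mathbf H^\h\T\mathbf H\}=\operatorname{diag}(D_i),\qquad
\W=\mathbf D^{-1/2}(\tau\I+\mathbf H^\h\T\mathbf H)\mathbf D^{-1/2}.
\]
We have $\Th^{-1}\preceq\mathbf D$ and $\tau\I+\mathbf H^\h\T\mathbf H\preceq(\tau+2+2\|\bm\Delta\|_F^2)(\I+\X_l^\h\X_l)$. Therefore
\begin{equation}\label{eq:reduce}
\|\F\|\le(\tau+2+2\|\bm\Delta\|_F^2)\tr\W^{-1}.
\end{equation}
The matrix $\W$ is $\operatorname{diag}(t_i)$, with $t_i=\tau/D_i$, plus the Gram matrix of independent Gaussian vectors. These have covariances $\Si_i=\T^{1/2}\tilde\R_i\T^{1/2}/D_i$, and $\tr\Si_i=1-t_i$. Since $\mathbf D^{-1}\preceq\Th$ in each block, $\sum_j\T^{1/2}\A_{j,k}\A_{j,k}^\h\T^{1/2}/D_{j,k}\preceq\mathbf S_k$. The error covariances contribute at most $1/\tau$ in total. Thus
\[
\Si_i\preceq2\eps,\qquad\sum_i\Si_i\preceq\alpha+\eps\le1-g/2,\qquad\sum_i\tr\Si_i\le\nu+1.
\]

\emph{Step 3: a crude moment bound.} Fix $i$ and let $q=\lfloor g/(16\eps)\rfloor-1$. Averaging the identity
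\[
\pi^{-N}\int_{\mathbb C^N}|z_i|^{2q}e^{-\mathbf z^\h\W\mathbf z}\,d\mathbf z=\frac{q!\,[\W^{-1}]_{ii}^q}{\det\W}
\]
over $\W$ and substituting $x_j=|z_j|^2$ gives
\begin{equation}\label{eq:int}
q!\,\E\frac{[\W^{-1}]_{ii}^q}{\det\W}=\int_{\mathbb R_+^N}\frac{x_i^q\,e^{-\sum_jt_jx_j}}{\det(\I+\sum_jx_j\Si_j)}\,d\vx .
\end{equation}
Let $\omega_j=1+g/4$ for $j\ne i$, and $\omega_i=1+g/4+g/(8\eps)$. Then $\sum_j\omega_j\Si_j\preceq\I$. For a unit eigenvector $\mathbf v$ of $\sum_jx_j\Si_j$, the weights $\omega_j\mathbf v^\h\Si_j\mathbf v$ sum to at most one. Concavity of the logarithm, summed over an eigenbasis, yields
\[
\det\Big(\I+\sum_jx_j\Si_j\Big)\ge\prod_j(1+x_j/\omega_j)^{\omega_j(1-t_j)} .
\]
This is a determinant inequality of Brascamp--Lieb type; cf.\ \cite{barthe}. It bounds \eqref{eq:int} by a product of one-dimensional integrals.

For $j\ne i$, H\"older's inequality bounds the $j$th integral by $(\omega_j/(\omega_j-1))^{1-t_j}\le(5/g)^{\tr\Si_j}$. Since $e^{-x}\le(1+x/\omega_i)^{-\omega_i}$ and $q+1\le\omega_i/2$, the $i$th integral is at most
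\[
\int_0^\infty x^q(1+x/\omega_i)^{-\omega_i}dx=\frac{q!\,\omega_i^{q+1}}{(\omega_i-1)\cdots(\omega_i-q-1)}\le q!\,2^{q+1}.
\]
Hadamard's inequality and independence give $\E\det\W\le\prod_j\E W_{jj}=1$. By the Cauchy--Schwarz inequality,
\[
\big(\E[\W^{-1}]_{ii}^{q/2}\big)^{2/q}\le4\,(5/g)^{(\nu+1)/q}\lesssim e^{C\nu\eps}.
\]
We may assume $q\ge80$. The Gaussian quadratic form $\|\bm\Delta\|_F^2$ has $L^{40}$ norm $\lesssim M$. Thus \eqref{eq:reduce} and H\"older's inequality give $(\E\|\F\|^{20})^{1/20}\lesssim\tau Ne^{C\nu\eps}$.

\emph{Step 4.} Combining this bound with \eqref{eq:rare},
\[
\E\|\F\|^{10}\lesssim1+(M+1/\eps)^{10}N^{11}e^{C\nu\eps-c/\eps}.
\]
By \eqref{eq:hyp}, $\nu\eps\le1/(C_0^2\eps)$ and $\ln(2MN)\le1/(C_0\eps)$. The right side is therefore bounded when $C_0$ is large.
\end{proof}

\section{Proof of Theorem~\ref{thm:second}}\label{app:second}
Let
\[
\G=\begin{bmatrix}\Th&\X^\h\\\X&-\T\end{bmatrix}^{-1}=\begin{bmatrix}\F&\Y^\h\\\Y&-\Q\end{bmatrix},\qquad
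\Y=\T^{-1}\X\F,\qquad\Q=(\T+\X\Th^{-1}\X^\h)^{-1}.
\]
We have $\|\Q\|\le1/g$ and $\|\Y\|^2\le\|\F\|/g$. By Lemma~\ref{lem:moment}, $\Xi=1+\|\G\|$ satisfies $\E\Xi^{10}\lesssim1$. For a given $\vc$, put $\bm\mu=(\Th+\Ga')\vc$, $\ph=\F\bm\mu$, and $\vu=\Y\bm\mu$. Then $\E\ph=\vc$ and
\begin{equation}\label{eq:sys}
\Th\ph+\X^\h\vu=\bm\mu,\qquad\X\ph=\T\vu .
\end{equation}

\subsection{The First-Order Bound}
Let $\Omega^2=\vc^\h(\I-\Th)\vc$. By \eqref{eq:sys}, $(\ph-\vc,\vu)$ is the image of $(\Ga'\vc,-\X\vc)$ under $\G$. Since $\|\Ga'\vc\|\le\Omega/g$ and $\E\|\X\vc\|^4\le2\Omega^4$, we get $\|\ph-\vc\|_2\lesssim\Omega$. Taking $\lambda=e^{-g^2/(20\eps)}$ in \eqref{eq:lambda} gives $\Ga\succeq(1-C\eps)\Gb$. Together with \eqref{eq:up}, this proves the first part of \eqref{eq:second}, with a constant that depends only on $g_0$.

From now on, implied constants may also depend on $L$. We must show that $|\vc^\h(\Ga'-\I+\Th)\vc|\lesssim\eps^2$ for unit vectors $\vc$. The matrix is block diagonal, so we may assume that $\vc$, and hence $\bm\mu$, is supported on one pilot $k_0$. Note that $\|\bm\mu\|\lesssim1$.

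\subsection{Derivative Bounds}
Let $\vy_i=\Y\ve_i$. Differentiating the inverse gives
\begin{equation}\label{eq:der}
a_s\ph=-\Y^\h\V_s\ph,\qquad b_s\vu=-\Y\V_s^\h\vu,\qquad a_s\vy_i=\Q\V_s\F\ve_i,\qquad b_s\vy_i=-\Y\V_s^\h\vy_i .
\end{equation}
More generally, an $m$th derivative of $\G$ is a signed sum of $m!$ products, in which $m+1$ factors $\G$ alternate with blocks $\V_s$ or $\V_s^\h$. By \eqref{eq:norm}, $\sum_s\|\V_s\vx\|^2\le\|\vx\|^2$ and $\sum_s\|\V_s^\h\vx\|^2\le\|\vx\|^2$. Hence, pointwise for $0\le m\le4$ and $\vf\in\{\ph,\vu,\vy_i\}$,
\begin{equation}\label{eq:dall}
\text{the squared norms of all $m$th derivatives of $\vf$ have sum}\ \lesssim\Xi^{2m+2}.
\end{equation}
Since $\G$ is bounded, derivatives of every order are bounded, which justifies the operator calculations below.

Let $\E_k$ denote expectation over $\vw_k$ alone. We use the Gaussian Poincar\'e inequality in the form
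\begin{equation}\label{eq:poin}
\|\vf-\E_k\vf\|_2^2\le\sum_{s\in k}\big(\|a_s\vf\|_2^2+\|b_s\vf\|_2^2\big).
\end{equation}

\subsection{An Exact Identity}
Define $\de_1=\vu-\cC\ph$ and $\de_2=\ph-\vc+\cD^\dagger\vu$, and note that $\E\de_2=\mathbf 0$. Lemma~\ref{lem:cross} and \eqref{eq:sys} give
\begin{equation}\label{eq:defect}
\de_1=\cD\de_2-\cK_b\vu,\qquad\de_2+\cC^\dagger\de_1=\bm\mu-\vc-\cK_a\ph .
\end{equation}
We take the inner product of the second equation with $\ph$. Its two terms on the left are
\begin{align*}
\langle\ph,\de_2\rangle&=\langle\de_2-\cD^\dagger\vu,\de_2\rangle=\|\de_2\|_2^2-\langle\vu,\de_1\rangle-\langle\vu,\cK_b\vu\rangle,\\
\langle\ph,\cC^\dagger\de_1\rangle&=\langle\vu-\de_1,\de_1\rangle=\langle\vu,\de_1\rangle-\|\de_1\|_2^2 .
\end{align*}
Therefore
\begin{equation}\label{eq:identity}
\vc^\h(\Ga'-\I+\Th)\vc=\langle\ph,\cK_a\ph\rangle-\langle\vu,\cK_b\vu\rangle+\|\de_2\|_2^2-\|\de_1\|_2^2 .
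\end{equation}
We show that each term on the right is $O(\eps^2)$.

Let $\cN$ act as multiplication by $n$ on $\cH_n$ and $\cH_n'$, and put $\zeta=\sqrt{1-g_0}$. On level $n$, Lemma~\ref{lem:cross} gives $\|\cD^\dagger\|\le\zeta+n\eps$ and $\|\cC\|\le1+n\eps$. We apply \eqref{eq:defect} level by level, using its second equation only for $n\ge1$. This yields
\[
\|\de_1\|_2\le\zeta\|\de_2\|_2+\eps\big(\|\cN\de_2\|_2+\|\cN\vu\|_2\big),\qquad
\|\de_2\|_2\le\|\de_1\|_2+\eps\big(\|\cN\de_1\|_2+\|\cN\ph\|_2\big).
\]
By the definitions of $\de_1$ and $\de_2$, the four norms involving $\cN$ are $\lesssim\|(1+\cN)^2\ph\|_2+\|(1+\cN)^2\vu\|_2$. On polynomials of first degree $n$,
\[
\sum_{s_1,\dots,s_m}\|a_{s_1}\cdots a_{s_m}\vf\|_2^2=n(n-1)\cdots(n-m+1)\|\vf\|_2^2 .
\]
So \eqref{eq:dall} and $\E\Xi^{10}\lesssim1$ show that those norms are $\lesssim1$. Since $\zeta<1$, we conclude that $\|\de_1\|_2+\|\de_2\|_2\lesssim\eps$.

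\subsection{The Term with $\cK_b$}
For a triple $\pi=(j,j',k)$, written $\pi\in k$, let $\M_\pi=\B_{j,k}\B_{j',k}^\h$. By \eqref{eq:par} and \eqref{eq:norm},
\begin{equation}\label{eq:M}
\sum_{\pi\in k}\M_\pi^\h\M_\pi\preceq\eps\mathbf S_k\preceq\eps^2,\qquad\sum_\pi\M_\pi^\h\M_\pi\preceq\eps .
\end{equation}
Inserting \eqref{eq:der} in \eqref{eq:K} and summing over the antenna indices gives
\[
\langle\vu,\cK_b\vu\rangle=\sum_{k,j,j',j''}\E\Big\{\big(\vy_{j'',k}^\h\M_{(j,j',k)}\vu\big)\,\overline{\big(\vy_{j',k}^\h\M_{(j,j'',k)}\vu\big)}\Big\}.
\]
Its modulus is at most $\sum_{k,j''}\sum_{\pi\in k}\E|\vy_{j'',k}^\h\M_\pi\vu|^2$. The terms with $k=k_0$ contribute $\lesssim\eps^2$ by \eqref{eq:M}.

For $k\ne k_0$, a phase rotation of $\vw_k$ rotates $\vy_{j'',k}$ and leaves $\vu$ unchanged. Hence $\E_k\{\vy_{j'',k}^\h\M_\pi\vu\}=0$, and \eqref{eq:poin} applies. From \eqref{eq:der} and $\mathbf S_k\preceq\eps$, every vector $\vx$ satisfies
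\[
\sum_{s\in k}\big(|\vx^\h a_s\vy_i|^2+|\vx^\h b_s\vy_i|^2\big)\le2\eps\,\Xi^4\|\vx\|^2 .
\]
The derivatives that fall on $\vy_{j'',k}$ thus contribute $\lesssim\eps\,\E\{\Xi^4\sum_\pi\|\M_\pi\vu\|^2\}\lesssim\eps^2$. Those that fall on $\vu$ contribute
\[
\lesssim\eps^2\,\E\Big\{\Xi^2\sum_s\big(\|a_s\vu\|^2+\|b_s\vu\|^2\big)\Big\}\lesssim\eps^2,
\]
by \eqref{eq:M} and \eqref{eq:dall}. Hence $|\langle\vu,\cK_b\vu\rangle|\lesssim\eps^2$.

\subsection{The Term with $\cK_a$}
For $\pi=(j,j',k)$, let $\bm\xi_\pi=\vy_{j,k}\,\varphi_{j',k}$. Inserting \eqref{eq:der} in \eqref{eq:K} gives
\begin{equation}\label{eq:Ka}
\langle\ph,\cK_a\ph\rangle=\sum_{\pi,\pi'}\langle\M_\pi\bm\xi_{\pi'},\M_{\pi'}\bm\xi_\pi\rangle .
\end{equation}
We use the orthogonal Hoeffding decomposition $\vf=\sum_S\vf^S$ over subsets $S$ of the pilots, where $\vf^S=\prod_{k\in S}(1-\E_k)\prod_{k\notin S}\E_k\,\vf$. The matrices $\M_\pi$ are deterministic, so \eqref{eq:Ka} splits into a sum over $S$. Call $\pi$ \emph{inner} if its pilot belongs to $S$, and \emph{outer} otherwise. Put
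\[
x_S=\sum_\pi\|\bm\xi_\pi^S\|_2^2,\qquad z_S=\sum_{\pi\text{ outer}}\|\bm\xi_\pi^S\|_2^2 .
\]
By \eqref{eq:M} and the Cauchy--Schwarz inequality, the pairs of two inner indices contribute at most $|S|\eps^2x_S$. The pairs of two outer indices contribute at most $\eps z_S$. The mixed pairs contribute at most $2(|S|\eps^2z_S)^{1/2}(\eps x_S)^{1/2}\le\eps z_S+|S|\eps^2x_S$. Thus
\begin{equation}\label{eq:split}
|\langle\ph,\cK_a\ph\rangle|\le2\eps^2\sum_S|S|x_S+2\eps\sum_Sz_S .
\end{equation}
By \eqref{eq:poin}, the product rule, and \eqref{eq:dall},
\[
\sum_S|S|x_S=\sum_\pi\sum_k\|\bm\xi_\pi-\E_k\bm\xi_\pi\|_2^2\lesssim\E\Xi^6\lesssim1 .
\]
It remains to bound $\sum_Sz_S=\sum_k\sum_{\pi\in k}\|\E_k\bm\xi_\pi\|_2^2$. Let $\Q_{-k}$ be $\Q$ with the columns of pilot $k$ removed from $\X$. It is independent of $\vw_k$ and has norm at most $1/g$. Eliminating the other pilots from the equations that define $\G$ gives
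\[
\vy_{j,k}=\Q_{-k}\sum_{j''}\B_{j'',k}\vw_k\,F_{(j'',k),(j,k)} .
\]
For a unit vector $\vx$ that does not depend on $\vw_k$, we have $\E_k|\vx^\h\Q_{-k}\B_{j'',k}\vw_k|^2\le\eps/g^2$. The Cauchy--Schwarz inequality for $\E_k$ then yields
\[
\|\E_k\bm\xi_\pi\|^2\lesssim\eps\,\E_k\{\Xi^2|\varphi_{j',k}|^2\}.
\]
Hence $\sum_Sz_S\lesssim\eps\,\E\{\Xi^2\|\ph\|^2\}\lesssim\eps$, and \eqref{eq:split} is $\lesssim\eps^2$.

\subsection{Completion of the Proof}
By \eqref{eq:identity}, $\pm(\Ga'-\I+\Th)\preceq C\eps^2$. Multiplying by $\Th^{-1/2}$ on both sides gives the second part of \eqref{eq:second}, because $\Th^{-1}=\I+\Gb$.

For \eqref{eq:secondSE}, choose $C_0$ so large that $C_1\eps\le1/2$. The first part of \eqref{eq:second} and \eqref{eq:gamma} then bound the SE error by a constant multiple of $\eps$. Summing the second part over the BSs gives
\[
\pm\sum_l(\Ga_l-\Gb_l)\preceq LC_2\eps^2\Big(\I+\sum_l\Gb_l\Big).
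\]
If $LC_2\eps^2\le1/2$, this bounds the SE error by a constant multiple of $\eps^2$. Otherwise, $\eps$ is bounded below in terms of $g_0$ and $L$, and the linear bound implies the quadratic one. Enlarging the constants completes the proof.\hfill$\blacksquare$

\end{document}
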